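\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb,eucal}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\Inv}{\operatorname{Inv}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cZ}{{\mathcal Z}}
\newcommand{\Cb}{{\mathbb C}}
\newcommand{\Nb}{{\mathbb N}}
\newcommand{\Qb}{{\mathbb Q}}
\newcommand{\Rb}{{\mathbb R}}
\newcommand{\Tb}{{\mathbb T}}
\newcommand{\Zb}{{\mathbb Z}}
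\newcommand{\ba}{{\mathbf a}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Generic automorphisms of C*-algebras]
{Classification, roots, and flows for generic automorphisms of C*-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 46L40; Secondary 46L55, 46L80, 03E15}
\keywords{Automorphisms, strongly self-absorbing C*-algebras,
Borel complexity, weak closure theorem, flows}

\begin{abstract}
We classify a comeager set of automorphisms of any strongly self-absorbing
C*-algebra $A$ up to conjugacy. The invariant is a separable closed subset of
$\ell^\infty$, and the resulting $\mathbf{\Pi}^0_3$ bound on the complexity of
conjugacy cannot be improved on any nonmeager set. The classification rests on
a weak closure theorem, according to which every endomorphism commuting with a
generic automorphism is a limit of its powers. We also prove that a generic
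automorphism has a $k$th root if and only if $[1_A]$ is divisible by $k$ in
$K_0(A)$, and that it embeds in a flow if and only if $A\cong\mathcal{O}_2$.
Thus, unlike a generic measure-preserving transformation, a generic
automorphism of the Jiang-Su algebra has no roots at all. Finally, we answer a
question of Kerr, Lupini, and Phillips on turbulence.
\end{abstract}


\maketitle

\section{Introduction}\label{S-intro}

Descriptive set theory offers two ways of measuring the difficulty of a
classification problem. One can ask how complicated the worst objects are, or
one can discard a meager set and ask what is needed to classify the objects
that remain. In either case equivalence relations are compared by means of
\emph{Borel reductions}, that is, Borel maps under which two points are
equivalent exactly when their images are. A basic scale for this comparison is
potential complexity~\cite{HjoKecLou98}. An equivalence relation is
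\emph{potentially $\mathbf{\Pi}^0_3$} if it is Borel reducible to an
$F_{\sigma\delta}$ equivalence relation on a Polish space, and
\emph{potentially $\mathbf{\Sigma}^0_3$} if it is Borel reducible to a
$G_{\delta\sigma}$ one.

The two questions have quite different answers in ergodic theory. Foreman and
Weiss~\cite{ForWei04} used Hjorth's notion of turbulence~\cite{Hjo00} to show
that no comeager set of measure-preserving transformations can be classified by
countable structures, and Foreman, Rudolph, and Weiss~\cite{ForRudWei11} showed
that conjugacy of ergodic transformations is not Borel. Yet the generic
transformation has a great deal of structure. Its centralizer is the closure of
its powers \cite{ChaSch69,Kin86}, and this \emph{weak closure theorem} was used
in~\cite{ForRudWei11} to prove that conjugacy is Borel on the comeager set of
rank one transformations. King showed that the generic transformation has roots
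of all orders~\cite{Kin00}, and de la Rue and de Sam Lazaro that it embeds in a
flow~\cite{RueSam03}. The same behaviour has since been found in other large
Polish groups. Melleray and Tsankov proved the weak closure theorem for generic
isometries of the Urysohn space~\cite{MelTsa13}, and Carroy and Melleray have
recently shown that these isometries, as well as generic nonsingular
transformations, embed in flows~\cite{CarMel26}.

Among C*-algebras, the role of the standard probability space is played by the
strongly self-absorbing algebras of Toms and Winter~\cite{TomWin07}. These
include the Jiang-Su algebra $\cZ$, the Cuntz algebras $\cO_2$ and
$\cO_\infty$, and the UHF algebras of infinite type. For the known examples,
Kerr, Lupini, and Phillips~\cite{KerLupPhi14} proved that the conjugation
action of the automorphism group on itself is generically turbulent, and for
$\cO_2$ Gardella and Lupini showed that conjugacy is not Borel~\cite{GarLup16}.
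The positive results of the subject concern the coarser relation of cocycle
conjugacy, for which there is a single generic class \cite{Sat10,Sza19}. To our
knowledge no classification of generic automorphisms up to conjugacy has been
available, nor any description of their centralizers.

In this paper we supply both, for every strongly self-absorbing
C*-algebra~$A$. We do not assume the universal coefficient theorem. The
starting point is the following property, in which $A_\omega$ denotes the norm
ultrapower and tuples carry the maximum norm.

\begin{definition}\label{D-wc}
An automorphism $\alpha$ of $A$ has the \emph{weak closure property} if
\[
\inf_{k\in\Zb}\|\alpha^k(a)-b\|\leq\|\theta(a)-b\|
\]
for all $m\in\Nb$, all $a,b\in A^m$, and all unital homomorphisms
$\theta\colon A\to A_\omega$ satisfying $\theta\circ\alpha=\alpha\circ\theta$.
\end{definition}

One should think of $\theta$ as a self-joining of $\alpha$, so that this is a
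counterpart of King's joining-closure property~\cite{Kin01}. We show that it is
generic (Theorem~\ref{T-wc}). In particular the centralizer of a generic
automorphism is the closure of its powers. We then attach to each automorphism
a separable closed subset of $\ell^\infty$, which records how far the elements
of $A$ are from solving polynomial difference equations, and prove that
\emph{this is a complete conjugacy invariant for automorphisms with the weak
closure property} (Theorem~\ref{T-class}). Conjugacy is therefore potentially
$\mathbf{\Pi}^0_3$ on a comeager set. This is the exact potential complexity of
the generic classification problem, as conjugacy is not potentially
$\mathbf{\Sigma}^0_3$ on any nonmeager set (Theorem~\ref{T-lower}).

So far the picture agrees with that of ergodic theory. For roots and flows it
does not. We prove that \emph{a generic automorphism of $A$ has a $k$th root if
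and only if $[1_A]\in kK_0(A)$, and embeds in a flow if and only if
$A\cong\cO_2$} (Theorem~\ref{T-roots}). A generic automorphism of $\cZ$ or
$\cO_\infty$ thus has no roots, although its centralizer is uncountable. A
generic automorphism of the CAR algebra has a square root but no cube root. On
the universal UHF algebra it has roots of all orders but lies on no
one-parameter group.

We conclude by showing that every automorphism whose nonzero powers are
strongly outer has a turbulent conjugacy class (Theorem~\ref{T-turb}). This
solves Problem~3.7 of~\cite{KerLupPhi14}, which asks for the full
C*-algebraic analogue of the Foreman-Weiss theorem.

The weak closure property is obtained by perturbing an automorphism so that a
high power of it approximates a prescribed self-joining, in the spirit of the
Baire category proof in~\cite{MelTsa13}. In the absence of projections one
cannot do this by cutting and stacking. Instead we implement the self-joining,
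after adding tensor factors, by the exponential of an invariant element of norm
at most $3\pi$. The construction combines the weighted shift argument behind
the stability theorem of Herman and Ocneanu~\cite{HerOcn84} with an
interpolation across a dimension drop algebra.

The obstruction to roots and flows is an index of Exel-Loring
type~\cite{ExeLor91}, attached to an automorphism and a unitary that it almost
fixes. The difficulty is that a root of $\alpha$ has no apparent reason to
almost fix a unitary which is almost fixed by $\alpha$. Our main technical
point is that one can encode an almost invariant unitary of index $[1_A]$ into
the orbit of a fixed finite set, in such a way that it is recovered with a
modulus of continuity which does not depend on how invariant it is. The
encoding uses the malleability of tensor shifts from~\cite{KerLupPhi14}.

Throughout the paper $A$ is a strongly self-absorbing C*-algebra, $\Aut(A)$
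carries the point-norm topology, and homomorphisms are $*$-homomorphisms. We
fix a free ultrafilter $\omega$ on $\Nb=\{1,2,\ldots\}$. An automorphism and
its extensions to ultrapowers and matrix algebras are denoted by the same
letter. A \emph{flow} is a continuous homomorphism $\Rb\to\Aut(A)$. For
standard facts about Baire category see~\cite{Kec95}.

\section{Equivariant flips and the weak closure property}\label{S-wc}

Our aim in this section is Theorem~\ref{T-wc}. It will be deduced from a
perturbation result, Lemma~\ref{L-power}, which we will use again later.

Recall from~\cite{TomWin07} that $A$ is separable, unital, simple, and nuclear,
that it is isomorphic to its finite and countable tensor powers, and that it is
either purely infinite or stably finite with a unique tracial state. Any two
unital homomorphisms $A\to A$ are approximately unitarily equivalent
\cite[Corollary~1.12]{TomWin07}, and $A\otimes\cZ\cong A$ by~\cite{Win11}.
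For coprime $p$ and $q$ the dimension drop algebra
\[
Z_{p,q}=\{f\in C([0,1],M_p\otimes M_q)\colon
 f(0)\in M_p\otimes 1,\ f(1)\in 1\otimes M_q\}
\]
embeds unitally in $\cZ$~\cite{JiaSu99}. By Theorem~2 of~\cite{Jia97}, a
unitary with trivial $K_1$-class in a unital $\cZ$-stable C*-algebra is
connected to~$1$.

\begin{notation}\label{N-adapted}
For $\alpha\in\Aut(A)$, a finite set $\Omega\subseteq A$, and $\eps>0$, let
$U_{\alpha,\Omega,\eps}$ be the set of $\beta\in\Aut(A)$ with
$\|\beta(a)-\alpha(a)\|<\eps$ for all $a\in\Omega$.

If $E\cong A$ and $\iota\colon A\to E$ is a unital homomorphism, then there are
isomorphisms $\psi_n\colon E\to A$ with $\psi_n\circ\iota\to\id$ pointwise. We
call such a sequence \emph{adapted} to~$\iota$. When $E=A\otimes B$ and $\iota$
is not mentioned, it is the map $a\mapsto a\otimes1$. For $a,b\in A$ we have
\begin{equation}\label{E-transfer}
\|(\psi_n\sigma\psi_n^{-1})(a)-b\|\longrightarrow\|\sigma(\iota(a))-\iota(b)\|
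\end{equation}
uniformly in $\sigma\in\Aut(E)$.
\end{notation}

\begin{definition}
We say that $\alpha\in\Aut(A)$ has an \emph{equivariant flip} if there are
unitaries $z_n\in A\otimes A$ such that $\Ad(z_n)$ converges to the tensor flip
and $\|(\alpha\otimes\alpha)(z_n)-z_n\|\to0$.
\end{definition}

This property clearly passes from $\alpha$ to $\alpha\otimes\alpha$.

\begin{lemma}\label{L-flip}
The automorphisms with an equivariant flip form a dense $G_\delta$ subset of
$\Aut(A)$ which contains all inner automorphisms.
\end{lemma}

\begin{proof}
The set is visibly a $G_\delta$. Choose unitaries $z_n$ such that $\Ad(z_n)$
converges to the flip. For a unitary $u\in A$ the flip fixes $u\otimes u$, so
$\|[z_n,u\otimes u]\|\to0$. Thus $\Ad(u)$ has an equivariant flip, and the
inner automorphisms are dense.
\end{proof}

\begin{lemma}\label{L-log}
Let $D$ be a strongly self-absorbing C*-algebra and let $\beta\in\Aut(D)$ have
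an equivariant flip. Let $x\in D_\omega$ be a unitary with $\beta(x)=x$, and let
$\eps>0$. Set $E=D^{\otimes9}\otimes\cZ^{\otimes5}$. Then there is a
selfadjoint $h\in E_\omega$, fixed by $\beta^{\otimes9}\otimes\id$, such that
$\|h\|\leq3\pi$ and
\[
\|e^{ih}(c\otimes1)e^{-ih}-xcx^*\otimes1\|\leq6\eps\|c\|
\]
for all $c\in D$.
\end{lemma}

\begin{proof}
Every tensor product below carries the automorphism which is $\beta$ on each
copy of $D$ and trivial on the other factors, and ``invariant'' refers to this
automorphism. We regard the ultrapower of a group of tensor factors as a
subalgebra of the ultrapower of the whole product. Disjoint groups give
commuting subalgebras. For $s\in D_\omega$ we write $s_j$ for the copy of $s$
in the $j$th factor.

Set $S=C^*(D,x)\subseteq D_\omega$. Apply the equivariant flip, for each $n$,
to the $n$th coordinates of representatives of the first $n$ terms of a dense
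sequence in~$S$. This gives an invariant unitary $z\in(D\otimes D)_\omega$ such
that $\Ad(z)$ interchanges $s_1$ and $s_2$ for every $s\in S$. Its copies
$z_{12},z_{23}\in(D^{\otimes3})_\omega$ commute with $x_1x_2x_3$, and the
commutator $z_{23}z_{12}z_{23}^*z_{12}^*$ conjugates $s_1$ to $s_2$. This
commutator is connected to $1$ in the unitary group of
$C^*(z_{12},z_{23})\otimes\cZ$. We thus obtain a norm-continuous path
$(w_t)_{t\in[0,1]}$ of invariant unitaries in $(D^{\otimes3}\otimes\cZ)_\omega$
such that
\begin{equation}\label{E-w}
w_0=1,\qquad w_1s_1w_1^*=s_2\ \ (s\in S),\qquad [w_t,x_1x_2x_3]=0.
\end{equation}

We next solve the problem with a matrix algebra in place of the last copy
of~$\cZ$. Write $D^{\otimes3}\otimes\cZ=D\otimes B$. For $p\in\Nb$ the path
$t\mapsto x_1^pw_tx_1^{-p}w_t^*$ joins $1$ to $(x_1x_2^*)^p$, and its modulus of
continuity is at most twice that of $(w_t)$. So for all large $p$ we can write
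$(x_1x_2^*)^p=v_p\cdots v_1$ for invariant unitaries $v_j$ with
$\|v_j-1\|<\eps$. Let $T=\sum_je_{j+1,j}\in M_p$ be the cyclic shift. The
weighted shifts $\sum_jv_j\otimes e_{j+1,j}$ and $x_1x_2^*\otimes T$ have the
same product of weights, and so they are conjugate by an invariant diagonal
unitary. The first of them is within $\eps$ of $1\otimes T$, which has a
logarithm of norm at most~$\pi$. Hence for all large $p$ there are an invariant
selfadjoint $h^{(p)}\in(D\otimes B\otimes M_p)_\omega$ and a unitary
$C^{(p)}\in(B\otimes M_p)_\omega$ with
\[
\|h^{(p)}\|\leq\pi\qquad\text{and}\qquad
\|\exp(ih^{(p)})-x\otimes C^{(p)}\|\leq\eps .
\]

Now fix a large $p$ and work in
\[
(D^{\otimes3}\otimes\cZ\otimes B^{\otimes3})_\omega
 \otimes M_p\otimes M_{p+1}\otimes M_p .
\]
For $j=1,2,3$ let $h_j$ be the copy of $h^{(p)}$, $h^{(p+1)}$, $h^{(p)}$,
respectively, which lives on the $j$th copy of $D$, the $j$th copy of $B$, and
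the $j$th matrix algebra. These three elements commute. Place $w_t$ on the
displayed factor $D^{\otimes3}\otimes\cZ$, and let $H$ be the concatenation of
the following three paths, each parametrized by $t\in[0,1]$:
\[
h_1+t(h_2+h_3),\qquad w_t^*(h_1+h_2+h_3)w_t,\qquad
w_1^*\big(h_2+(1-t)(h_1+h_3)\big)w_1 .
\]

We claim that at every point of $H$ the automorphism $\Ad(e^{iH})$ sends $c_1$
to within $6\eps\|c\|$ of $(xcx^*)_1$. On the first path this holds because
$h_2$ and $h_3$ commute with $c_1$. On the second, $e^{iH}$ is within $3\eps$
of $w_t^*x_1x_2x_3Cw_t$, where $C$ is a unitary living on the copies of $B$ and
the matrix algebras. By~\eqref{E-w} this product equals $x_1x_2x_3C$, which
conjugates $c_1$ to $(xcx^*)_1$. On the third, $\Ad(w_1)$ sends $c_1$ to $c_2$,
the exponential in the middle sends this to within $2\eps\|c\|$ of
$(xcx^*)_2$, and $\Ad(w_1^*)$ sends the latter to $(xcx^*)_1$.

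The path $H$ begins at $h_1$ and ends at $w_1^*h_2w_1$. It is therefore an
invariant element of
$(D^{\otimes9}\otimes\cZ^{\otimes4})_\omega\otimes Z_{p^2,p+1}$ of norm at
most~$3\pi$. Embed $Z_{p^2,p+1}$ unitally in $\cZ$ and let $h$ be the image of
$H$ in~$E_\omega$.
\end{proof}

\begin{lemma}\label{L-power}
Let $\alpha\in\Aut(A)$ have an equivariant flip and let $U$ be a neighbourhood
of~$\alpha$. Then the following holds for all sufficiently large $k\in\Nb$. If
$\theta\colon A\to A_\omega$ is a unital homomorphism with
$\theta\circ\alpha=\alpha\circ\theta$, and if $a,b\in A^m$ and
$r>\|\theta(a)-b\|$, then there is $\beta\in U$ with $\|\beta^k(a)-b\|<r$.
\end{lemma}

\begin{proof}
We may assume that $U=U_{\alpha,\Omega,\eta}$. Let $k>6\pi/\eta$. Set
$D=A\otimes A$ and $\theta'=\theta\circ\alpha^{-k}$, and let $(z_n)$ witness
the equivariant flip of~$\alpha$. The homomorphism
$\theta'\otimes\id\colon D\to D_\omega$ is equivariant for
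$\alpha\otimes\alpha$. So the unitaries $x_n=(\theta'\otimes\id)(z_n)^*z_n$ are
asymptotically invariant, and $x_n(c\otimes1)x_n^*\to\theta'(c)\otimes1$ for
all $c\in A$. A diagonal argument gives an invariant unitary $x\in D_\omega$
with $x(c\otimes1)x^*=\theta'(c)\otimes1$ for all $c\in A$.

Apply Lemma~\ref{L-log} to $\alpha\otimes\alpha$ and $x$, with $\eps$ small.
Writing $\sigma=\alpha^{\otimes18}\otimes\id\in\Aut(E)$, we get a
$\sigma$-invariant selfadjoint $h\in E_\omega$ with $\|h\|\leq3\pi$ and
\[
\|e^{ih}(\alpha^k(a)\otimes1)e^{-ih}-b\otimes1\|<r .
\]
Represent $h$ by selfadjoint elements $h_n$ of norm at most $3\pi$, and set
$\sigma_n=\Ad(e^{ih_n/k})\circ\sigma$. Since $h$ is invariant, the sequence
$(\sigma_n^k)$ induces $\Ad(e^{ih})\circ\sigma^k$ on $E_\omega$. Hence
$\|\sigma_n^k(a\otimes1)-b\otimes1\|<r$ for some~$n$. Taking $\Omega$ in the
unit ball, as we may, we also have
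$\|\sigma_n(c\otimes1)-\alpha(c)\otimes1\|\leq6\pi/k<\eta$ for $c\in\Omega$.
Since $E\cong A$, we can use~\eqref{E-transfer} to transport $\sigma_n$ to the
required~$\beta$.
\end{proof}

\begin{theorem}\label{T-wc}
Let $A$ be a strongly self-absorbing C*-algebra. The automorphisms of $A$ with
the weak closure property form a comeager set. If $\alpha$ is one of them, then
every unital endomorphism of $A$ which commutes with $\alpha$ is an
automorphism and lies in the closure of $\{\alpha^k\colon k\in\Zb\}$.
\end{theorem}

\begin{proof}
For tuples $a,b$ from a countable dense subset of $A$ and rational $r>0$,
consider the open set
\[
O_{a,b,r}=\{\beta\in\Aut(A)\colon\|\beta^k(a)-b\|<r\text{ for some }k\in\Zb\}.
\]
A generic $\alpha$ has an equivariant flip and lies on the boundary of none of
these sets. If $\theta$ is as in Definition~\ref{D-wc} for such an $\alpha$ and
$\|\theta(a)-b\|<r$, then Lemma~\ref{L-power} puts $\alpha$ in the closure of
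$O_{a,b,r}$, and hence in $O_{a,b,r}$. So $\alpha$ has the weak closure
property.

Now let $\alpha$ have this property and let $\theta$ be a unital endomorphism
commuting with it. Taking $b=\theta(a)$, we find integers $k_n$ with
$\alpha^{k_n}\to\theta$ pointwise. For $a\in A$ we have
$\|\alpha^{-k_n}(a)-\alpha^{-k_m}(a)\|=\|\alpha^{k_m}(a)-\alpha^{k_n}(a)\|$.
Thus $\alpha^{-k_n}(a)$ converges, and $\theta$ maps its limit to~$a$. So
$\theta$ is surjective.
\end{proof}

\section{A complete invariant for generic automorphisms}\label{S-class}

We now carry out the classification. The invariant is modelled on the first
stage of the metric Scott analysis of~\cite{BenDouNieTsa17}.

\begin{definition}\label{D-inv}
Let $\cP$ be the countable collection of all finite sets of noncommutative
$*$-polynomials over $\Qb(i)$ in the variables $x_1,x_2,\ldots$ and
$x_1',x_2',\ldots$, constant terms being allowed. For $\alpha\in\Aut(A)$, a
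contraction $a\in A$, and $P\in\cP$, set
\[
d_\alpha(a)(P)=\min\Big(1,\ \inf_c\,\max\big(\{\|c_1-a\|\}\cup
 \{\|p(c,\alpha(c))\|\colon p\in P\}\big)\Big),
\]
where $c=(c_1,c_2,\ldots)$ ranges over all sequences of contractions in~$A$.
We define $\Inv(\alpha)$ to be the norm closure of
$\{d_\alpha(a)\colon\|a\|\leq1\}$ in $\ell^\infty(\cP)$.
\end{definition}

The map $d_\alpha$ is $1$-Lipschitz, so $\Inv(\alpha)$ is separable. For
$g\in\Aut(A)$ we have $d_{g\alpha g^{-1}}\circ g=d_\alpha$. Hence
$\Inv(\alpha)$ is a conjugacy invariant and $d_\alpha\circ\alpha=d_\alpha$.

\begin{lemma}\label{L-profile}
Let $\alpha,\beta\in\Aut(A)$, let $a,b\in A$ be contractions, and suppose that
$r=\|d_\alpha(a)-d_\beta(b)\|<1$. Then there is a unital homomorphism
$\theta\colon A\to A_\omega$ with $\theta\circ\alpha=\beta\circ\theta$ and
$\|\theta(a)-b\|\leq r$.
\end{lemma}

\begin{proof}
Let $A_0\subseteq A$ be a countable dense unital $\Qb(i)$-$*$-subalgebra with
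$a\in A_0=\alpha(A_0)$. Enumerate its contractions as
$\bar a=(a_1,a_2,\ldots)$ with $a_1=a$, and enumerate as $p_1,p_2,\ldots$ the
polynomials that vanish at $(\bar a,\alpha(\bar a))$. For
$P_n=\{np_1,\ldots,np_n\}$ we have $d_\alpha(a)(P_n)=0$, and so
$d_\beta(b)(P_n)\leq r$. Hence there is a sequence $c^{(n)}$ of contractions
with $\|c^{(n)}_1-b\|<r+1/n$ and $\|p_j(c^{(n)},\beta(c^{(n)}))\|<2/n$ for
$j\leq n$. These define a sequence $c$ of contractions in $A_\omega$ such that
$\|c_1-b\|\leq r$ and every $p_j$ vanishes at $(c,\beta(c))$. The assignment
$a_j\mapsto c_j$ therefore extends to an equivariant unital homomorphism
on~$A_0$. It maps contractions to contractions, and so it extends to~$A$.
\end{proof}

\begin{theorem}\label{T-class}
Let $A$ be a strongly self-absorbing C*-algebra and let
$\alpha,\beta\in\Aut(A)$ have the weak closure property. Then the following
are equivalent:
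\begin{enumerate}
\item $\alpha$ and $\beta$ are conjugate;
\item $\Inv(\alpha)=\Inv(\beta)$;
\item each of $(A,\alpha)$ and $(A,\beta)$ embeds unitally and equivariantly in
the other.
\end{enumerate}
In particular, conjugacy is potentially $\mathbf{\Pi}^0_3$ on a dense
$G_\delta$ subset of $\Aut(A)$.
\end{theorem}

\begin{proof}
We have seen that (1) implies~(2). Assume~(2). Being unital, separable, and
$\cZ$-stable, $A$ is generated by a single contraction~$a$ \cite{ThiWin14}.
Choose contractions $b_n$ with $\|d_\beta(b_n)-d_\alpha(a)\|<2^{-n-1}$. Then
$\|d_\beta(b_{n+1})-d_\beta(b_n)\|<2^{-n}$. By Lemma~\ref{L-profile} and the
weak closure property of $\beta$, there is $k$ with
$\|\beta^k(b_{n+1})-b_n\|<2^{-n}$. Since $d_\beta\circ\beta=d_\beta$, we can
inductively replace each $b_n$ by a point of its orbit so as to make $(b_n)$
Cauchy. The limit $b$ satisfies $d_\beta(b)=d_\alpha(a)$. By
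Lemma~\ref{L-profile} there is an equivariant unital homomorphism
$\theta\colon(A,\alpha)\to(A_\omega,\beta)$ with $\theta(a)=b$. As $a$ is a
generator, $\theta(A)\subseteq A$. By symmetry we obtain~(3).

Assume~(3). The two compositions of the embeddings commute with $\alpha$ and
$\beta$, respectively, and so they are surjective by Theorem~\ref{T-wc}. Hence
the embeddings are isomorphisms, which gives~(1).

For the last statement, let $(a_j)$ be dense in the unit ball of~$A$. The map
$\alpha\mapsto(d_\alpha(a_j))_j$ into the compact space $([0,1]^{\cP})^{\Nb}$
has upper semicontinuous coordinates and so is Borel. Two points $(f_j)$ and
$(g_j)$ of this space enumerate sets with the same norm closure if and only if
for all $j$ and $m$ there are $l$ and $l'$ with $\|f_j-g_l\|\leq1/m$ and
$\|g_j-f_{l'}\|\leq1/m$. This is an $F_{\sigma\delta}$ condition.
\end{proof}

\section{Periodic approximation and a lower bound on complexity}\label{S-lower}

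Here we prove that the complexity bound in Theorem~\ref{T-class} is optimal.
We first record some approximation results, which will also be needed in the
later sections.

Call $\alpha\in\Aut(A)$ \emph{free} if its nonzero powers are strongly outer,
meaning that they are outer and, when $A$ has a trace, remain outer on the
weak closure of $A$ in the tracial representation. Theorem~B of~\cite{Sza19}
shows that any two free automorphisms $\alpha$ and $\beta$ are \emph{strongly
cocycle conjugate}: there are unitaries $x_n$ and $w$ such that
$x_n\alpha(x_n^*)\to w$ and $\Ad(w)\circ\alpha$ is conjugate to~$\beta$.
Conjugating by $\Ad(x_n^*)$, we see that there are unitaries $w_n$ such that
\begin{equation}\label{E-scc}
w_n\to1\quad\text{and}\quad\Ad(w_n)\circ\alpha\text{ is conjugate to }\beta .
\end{equation}

As in~\cite{KerLupPhi14}, an automorphism $\alpha$ is \emph{malleable} if the
identity and the flip are joined by a continuous path $(\rho_t)_{t\in[0,1]}$ in
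$\Aut(A\otimes A)$ which commutes with $\alpha\otimes\alpha$. By Theorem~2.2
of~\cite{DadWin09} there is some continuous path from the identity to the flip.
Its infinite tensor power shows that every permutation of the tensor factors of
$A^{\otimes\Zb}\cong A$ is malleable (this is the proof of
\cite[Lemma~2.6]{KerLupPhi14}).

\begin{lemma}\label{L-dense}
Every free automorphism of $A$ has dense conjugacy class. For each $k\in\Nb$,
the malleable automorphisms of finite order coprime to $k$ are dense in
$\Aut(A)$.
\end{lemma}

\begin{proof}
Let $\beta$ be the shift on $A^{\otimes\Zb}$. For any $\gamma\in\Aut(A)$, both
$\beta$ and $\gamma\otimes\beta$ are free, because each nonzero power moves a
central sequence (in the trace norm, if there is a trace). By
\eqref{E-transfer} the free automorphisms are dense, and so~\eqref{E-scc} gives
the first statement. The second follows since $\beta$ is a limit of cyclic
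permutations of $d$ consecutive factors, with $d$ coprime to~$k$.
\end{proof}

Let $\kappa$ denote the flip on $\cZ\otimes\cZ$.

\begin{lemma}\label{L-return}
For a generic $\alpha\in\Aut(A)$ there are unitaries $u_j\in A$, integers
$n_j\to\infty$, and unital homomorphisms
$\varphi_j\colon\cZ\otimes\cZ\to A$ such that:
\begin{enumerate}
\item $\Ad(u_j)\to\alpha$ and $\alpha(u_j)-u_j\to0$;
\item $\alpha^{n_j}\to\id$, and for all $a\in A$ and $z\in\cZ\otimes\cZ$ the
sequences
\[
[\varphi_j(z),a],\qquad\alpha(\varphi_j(z))-\varphi_j(z),\qquad
\alpha^{n_j}(\varphi_j(z))-\varphi_j(\kappa(z))
\]
converge to zero.
\end{enumerate}
\end{lemma}

\begin{proof}
Each of (1) and (2) is a countable intersection of open conditions, obtained by
fixing finite sets, a tolerance, and a lower bound for $n_j$. Those in (1) are
satisfied by the inner automorphisms. For those in (2), let $\alpha_0$ have
finite order~$d$. By Lemma~\ref{L-power}, applied to the identity of
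$\cZ\otimes\cZ$ and $\theta=\kappa$, there are a large multiple $n$ of $d$ and
an automorphism $\gamma$ as close as we like to $\id$ with $\gamma^n$ as close
as we like to~$\kappa$. Transporting $\alpha_0\otimes\gamma$ to $A$ along an
adapted sequence gives automorphisms which satisfy the open condition and
converge to~$\alpha_0$. Now apply Lemma~\ref{L-dense}.
\end{proof}

\begin{lemma}\label{L-meager}
Let $\alpha$ satisfy the conclusion of Lemma~\ref{L-return}. Then every
nonempty open set $V\subseteq\Aut(A)$ contains a nonempty open set $V'$ such
that the conjugates of $\alpha$ form a meager subset of
$K=\overline{\{g^{-1}\alpha g\colon g\in V'\}}$.
\end{lemma}

\begin{proof}
The hypothesis is conjugation invariant, so we may assume that $\id\in V$. Let
$a$ be a generator of $A$, and choose $\eps>0$ such that $V$ contains every $g$
with $\|g(a)-a\|<\eps$. For $c>0$ let $V'$ be the open set of all $g$ for which
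there is $m\in\Nb$ with
\begin{equation}\label{E-V}
\|g(a)-a\|+2\|\alpha^m(a)-a\|<\eps\qquad\text{and}\qquad
\|\alpha^m(g(a))-g(a)\|>c .
\end{equation}
Since $\alpha^{n_j}\to\id$ and $\alpha^{n_j}\neq\id$ for large $j$, we can fix
$c$ so that $\id\in V'$. Every conjugate $\beta$ of $\alpha$ satisfies
$\beta^{n_j}\to\id$. It is therefore enough to show, for each $N$, that the open
set
\[
W_N=\{\beta\colon\|\beta^{n_j}(a)-a\|>c\text{ for some }j\geq N\}
\]
has dense intersection with~$K$.

Let $(e_t)_{t\in[0,1]}$ be a path of rank one projections in $M_2$ with
$e_1=1-e_0$. For $\zeta\in\Tb$ define a unitary
$f(\zeta)\in Z_{1,2}\subseteq\cZ$ by
\[
f(\zeta)(t)=(1+(\zeta-1)e_0)(1+(\bar\zeta-1)e_t).
\]
Then $f(\zeta)=\bar\zeta f_{-1}+f_0+\zeta f_1$ for contractions $f_i\in\cZ$.
Evaluation at the two endpoints provides states $\mu_0$ and $\mu_1$ on $\cZ$
with $\mu_0(f(\zeta))=1$ and $\mu_1(f(\zeta))=\zeta$. The $f_i$ lie in the
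multiplicative domains of both.

Let $g\in V'$, take $m$ as in~\eqref{E-V}, and set $b=g(a)$. For large $l$ the
unitary $w=u_l^m$ satisfies
\[
\|b-a\|+2\|waw^*-a\|<\eps\qquad\text{and}\qquad\|wbw^*-b\|>c,
\]
and $\|\alpha(w)-w\|$ is as small as we wish. Consider the unitary
$Y=\sum_{i=-1}^1w^i\otimes f_i\otimes1\in A\otimes\cZ\otimes\cZ$ and the element
$b'=Y(b\otimes1)Y^*$. We have
\[
\|b'-a\otimes1\|\leq\|b-a\|+\|[Y,a\otimes1]\|<\eps,
\]
and by applying $\id\otimes\mu_1\otimes\mu_0$ we get
\[
\|b'-(\id\otimes\kappa)(b')\|\geq\|wbw^*-b\|>c .
\]

The formula $x\otimes z\mapsto(x\varphi_j(z))_j$ defines a unital embedding
$A\otimes\cZ\otimes\cZ\to A_\omega$. It carries $\alpha\otimes\id$ to $\alpha$
and $\id\otimes\kappa$ to the automorphism induced by $(\alpha^{n_j})_j$.
Represent the image of $Y$ by unitaries $y_j$ and set $g_j=\Ad(y_j)\circ g$.
The above estimates show that, for $\omega$-almost all $j$, the automorphism
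$g_j$ satisfies~\eqref{E-V} with $m=n_j$. So $g_j^{-1}\alpha g_j\in W_N\cap K$.
Moreover $g_j^{-1}\alpha g_j=g^{-1}\circ\Ad(y_j^*\alpha(y_j))\circ\alpha\circ g$
and
\[
\lim_{j\to\omega}\|\alpha(y_j)-y_j\|\leq2\|\alpha(w)-w\| .
\]
Thus $g^{-1}\alpha g$ lies in the closure of $W_N\cap K$, as desired.
\end{proof}

\begin{theorem}\label{T-lower}
Let $A$ be a strongly self-absorbing C*-algebra and let $X\subseteq\Aut(A)$ be
a nonmeager Borel set. Then conjugacy on $X$ is not potentially
$\mathbf{\Sigma}^0_3$.
\end{theorem}

\begin{proof}
Suppose that it is Borel reducible to a $G_{\delta\sigma}$ equivalence
relation. Since there is a dense conjugacy class, countably many conjugates of
$X$ cover a comeager set. We thus obtain a reduction which is defined and
continuous on a dense $G_\delta$ set~$C$. By the Kuratowski-Ulam theorem we can
choose $\alpha\in C$ as in Lemma~\ref{L-return} such that $g^{-1}\alpha g\in C$
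for comeagerly many~$g$. The conjugates of $\alpha$ in $C$ form a countable
union of $G_\delta$ sets. One of these sets, say $G$, contains $g^{-1}\alpha g$
for a dense set of $g$ in some nonempty open set~$V$. With $V'$ and $K$ as in
Lemma~\ref{L-meager}, the set $G\cap K$ is a dense $G_\delta$ in $K$ consisting
of conjugates of~$\alpha$. This is a contradiction.
\end{proof}

Theorems~\ref{T-class} and~\ref{T-lower} determine the potential complexity of
the generic conjugacy problem, but not its degree under Borel reducibility.

\begin{problem}
Is equality of separable closed subsets of $\ell^\infty$ Borel reducible to
conjugacy on every comeager Borel subset of $\Aut(A)$?
\end{problem}

\section{An index obstruction to roots and flows}\label{S-index}

In this section we establish Lemma~\ref{L-obstruction}, which is the negative
half of Theorem~\ref{T-roots}.

\begin{definition}
A \emph{based unitary} over $A$ is a unitary $y$ in some $M_q(A)$ together with
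a path of unitaries from $1$ to~$y$. Let $\theta\in\Aut(A)$ satisfy
$\|\theta(y)-y\|<1$. Follow the given path, then the line segment from $y$ to
$\theta(y)$, and then the image of the given path under $\theta$ in reverse.
The class of this loop in $\pi_1(\mathrm{GL}_\infty(A))\cong K_0(A)$ is denoted
by $\ind(\theta,y)$.
\end{definition}

The index is natural for equivariant unital homomorphisms, is locally constant
in $\theta$, and vanishes for $\theta=\id$. If $\theta$ and $\theta'$ both move
$y$ by less than $1/2$, then
\begin{equation}\label{E-add}
\ind(\theta\theta',y)=\ind(\theta,y)+\ind(\theta',y).
\end{equation}
Indeed, the triangle with vertices $y$, $\theta(y)$, and $\theta\theta'(y)$
consists of invertible elements, so the left side is
$\ind(\theta,y)+\theta_*(\ind(\theta',y))$, and $\theta_*=\id$ because $\theta$
is approximately inner.

\begin{notation}\label{N-clock}
For coprime $p,q\geq2$ let $X_{p,q}$ be the quotient of
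$[0,1]\times\Zb/p\times\Zb/q$ obtained by forgetting the third coordinate over
$0$ and the second over~$1$. It is connected. Let $T$ be the homeomorphism of
order $pq$ which adds $1$ to the last two coordinates.

There are a unital embedding $C(X_{p,q})\subseteq\cZ$ and a
$\gamma\in\Aut(\cZ)$ with $\gamma(f)=f\circ T$ for $f\in C(X_{p,q})$ (compare
\cite[Section~3]{HirWinZac15}). To see this, realize $Z_{p,q}$ over the
interval $[-1,2]$, and view $C(X_{p,q})$ as the diagonal functions which are
constant on $[-1,0]$ and on $[1,2]$. Take $\gamma=\Ad(v)$, where on $[0,1]$ the
unitary $v\in Z_{p,q}$ is the tensor product of the two cyclic shifts that
implement $T$, while its second factor is deformed to $1$ over $[-1,0]$ and its
first factor over $[1,2]$.
\end{notation}

The unitary in the next lemma comes from the usual homotopy between
$u^q\otimes1_p$ and $u^p\otimes1_q$ (see~\cite{Jia97}). What matters for us is
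that only four noninvariant functions are needed to describe it, however large
$p$ may be.

\begin{lemma}\label{L-y}
Let $p>8\pi$, let $q=p+1$, and let $\gamma$ be as in Notation~\ref{N-clock}.
There is a based unitary $y\in M_q(\cZ)$ with $\ind(\gamma,y)=[1]$ which has
the form $y=\sum_{l=1}^4b_lY_l$, where the $b_l\in C(X_{p,q})$ are contractions
with $\|\gamma(b_l)-b_l\|\leq2\pi/p$ and the $Y_l\in M_q(C(X_{p,q}))$ are
contractions which depend only on the interval coordinate. In particular
$\|\gamma(y)-y\|\leq8\pi/p$.
\end{lemma}

\begin{proof}
Rescale the interval to $[0,p]$. For $i=1,\ldots,p$ let
$(e_i(t))_{t\in[i-1,i]}$ be a path of rank one projections from $e_{ii}$ to
$e_{qq}$ lying under $e_{ii}+e_{qq}\in M_q$. For $\xi\in\Tb$ and $t\in[i-1,i]$
set
\[
y(t,\xi)=\diag(\xi^p1_i,\ \xi^q1_{p-i},\ \xi^{i-1})\,\big(1+(\xi-1)e_i(t)\big).
\]
These formulas agree at the integers, where
$y(i,\xi)=\diag(\xi^p1_i,\xi^q1_{p-i},\xi^i)$. Now substitute for $\xi$ the
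function $x\mapsto e^{2\pi ix/pq}$ on $\Zb/pq=\Zb/p\times\Zb/q$. Then
$y(0)=\diag(\xi^q1_p,1)$ depends only on $x\bmod p$ and $y(p)=\xi^p1_q$ depends
only on $x\bmod q$. So $y$ is a unitary in $M_q(C(X_{p,q}))$.

Expand $y(t,\xi)=\sum_{j=0}^q\xi^jR_j(t)$. The Fourier coefficients $R_j$ are
continuous contractions, and for $t\in[i-1,i]$ they vanish unless
$j\in\{i-1,i,p,q\}$. Partition the exponents into the set $J_1$ of even $j<p$,
the set $J_2$ of odd $j<p$, and the sets $J_3=\{p\}$ and $J_4=\{q\}$. For each
$t$ and $l$, at most one $j\in J_l$ has $R_j(t)\neq0$. Thus
$y=\sum_lb_lY_l$, where
\[
b_l=\sum_{j\in J_l}\|R_j(t)\|^{1/2}\xi^j\qquad\text{and}\qquad
Y_l=\sum_{j\in J_l}\|R_j(t)\|^{-1/2}R_j(t),
\]
terms with $R_j(t)=0$ being read as zero. Only the exponents $0$ and $q$ occur
at $t=0$, and only $p$ occurs at $t=p$, so $b_l\in C(X_{p,q})$. Clearly
$\|\gamma(b_l)-b_l\|\leq2\pi q/pq$.

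Since $K_1(\cZ)=0$, we can join $y$ to $1$ in the unitary group of $M_q(\cZ)$.
The trace $\tau$ identifies $K_0(\cZ)$ with $\Zb$, and its value on the class
of a loop is the de la Harpe-Skandalis determinant of that
loop~\cite{HarSka84}. The contributions of the path and of its image under
$\gamma$ cancel, leaving
\[
\tau_*(\ind(\gamma,y))=\frac1{2\pi i}\,\tau\big(\Tr\log(\gamma(y)y^*)\big).
\]
As $\det y=\xi^{pq}=1$, the function $\Tr\log(\gamma(y)y^*)$ on $X_{p,q}$ takes
values in $2\pi i\Zb$, and so it is constant. Over $t=0$ it equals
$p\cdot2\pi i/p$. Hence $\ind(\gamma,y)=[1]$.
\end{proof}

\begin{lemma}\label{L-tuple}
There is a tuple $\ba=(a_1,\ldots,a_m)$ in $A$ such that
$\sum_i|a_i\otimes1-1\otimes a_i|^2\geq1$ in $A\otimes A$.
\end{lemma}

\begin{proof}
If not, then by scaling and compactness some state vanishes on
$|a\otimes1-1\otimes a|^2$ for all $a\in A$. Its GNS vector $v$ satisfies
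$(a\otimes1)v=(1\otimes a)v$. Hence
$(ab\otimes1)v=(a\otimes b)v=(ba\otimes1)v$, and so
$([a,b]c\otimes1)v=(1\otimes c)([a,b]\otimes1)v=0$ for all $a,b,c\in A$. Thus
the commutator ideal annihilates~$v$. This is absurd, as $A$ is simple and not
commutative.
\end{proof}

Fix such a tuple $\ba$. For $m$-tuples $b$ and $c$ in a unital C*-algebra, set
\[
G(b,c)=\min\Big(1,\sum_i|b_i-c_i|^2\Big).
\]
This function is uniformly continuous on bounded sets, and
$G(\ba,\ba)=0$ while $G(\ba\otimes1,1\otimes\ba)=1$. It will be our means of
recovering information from the orbit of~$\ba$.

\begin{lemma}\label{L-code}
Let $U\subseteq\Aut(A)$ be a nonempty open set and let $\eta>0$. Then there is
$\eps>0$ with the following property. Suppose that $\gamma\in\Aut(\cZ)$
restricts to a finite order automorphism of a unital commutative subalgebra
$C(X_0)\subseteq\cZ$. Let $F\subseteq C(X_0)$ be a finite set of contractions
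such that $\|\gamma(b)-b\|<\eps$ for all $b\in F$, and $\gamma(b)=b$ with at
most four exceptions. Then there are $\alpha\in U$ and a unital homomorphism
$\varphi\colon\cZ\to A$ with $\alpha\circ\varphi=\varphi\circ\gamma$ such that,
for each $b\in F$, the element $\varphi(b)$ is within $\eta$ of a finite sum
\[
\sum_nc_nG(\ba,\alpha^n(\ba))\qquad\text{with }c_n\in\Cb
\text{ and }\sum_n|c_n|\leq4 .
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{L-dense} we may assume that $U=U_{\alpha_0,\Omega,\eta_0}$, where
$\alpha_0$ is malleable and has finite order. Let $(\rho_t)$ witness
malleability, and define $\pi_t\colon A\to A\otimes A$ by
$\pi_t(a)=\rho_t(a\otimes1)$. For $s\in\Nb$ and $\lambda\in[0,1]^s$ set
\[
\Theta_\lambda=\pi_{\lambda_s}^{\otimes2^{s-1}}\circ\cdots\circ
 \pi_{\lambda_2}^{\otimes2}\circ\pi_{\lambda_1}\colon A\to A^{\otimes2^s}.
\]
These unital embeddings depend continuously on $\lambda$ and intertwine
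$\alpha_0$ with its tensor power. Index the tensor factors by $\{0,1\}^s$. If
$\lambda_j\in\{0,1\}$, then the range of $\Theta_\lambda$ lies in the factors
whose $j$th digit is $\lambda_j$. Consequently
\begin{equation}\label{E-far}
G(\Theta_\lambda(\ba),\Theta_\mu(\ba))=1\quad
\text{whenever $\{\lambda_j,\mu_j\}=\{0,1\}$ for some $j$.}
\end{equation}
Fix an integer $M>4/\eta$ and set $r_0=16M$. Choose $\eps>0$ such that
$\Theta_\lambda$ and $\Theta_\mu$ agree to within $\eta_0/2$ on
$\alpha_0(\Omega)$ whenever $\lambda,\mu\in[0,1]^{4r_0}$ and
$\|\lambda-\mu\|_\infty\leq2M\eps$.

Now let $\gamma$ and $F$ be given. Decompose each $b\in F$ into the positive and
negative parts of its real and imaginary parts. Each such part $b'$ is the
average of the $M$ functions $\min(1,\max(0,Mb'-j))$, $j=0,\ldots,M-1$, and at
any point at most one of these takes a value outside $\{0,1\}$. List all of the
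functions so obtained as $g_1,\ldots,g_r$, adding zeros if necessary, so that
$r\geq r_0$ and $\gamma(g_i)=g_i$ for $i>r_0$. For all $i$ we have
$\|\gamma(g_i)-g_i\|\leq M\eps$.

Set $s=4r$. By uniform continuity in the last $s-4r_0$ variables, and since the
maps $\pi_t^{\otimes n}$ are isometric, there is $\eps'\in(0,M\eps)$ such that
$\Theta_\lambda$ and $\Theta_\mu$ agree to within $3\eta_0/4$ on
$\alpha_0(\Omega)$ whenever $\lambda,\mu\in[0,1]^s$ differ by at most $2M\eps$
in the first $4r_0$ coordinates and by at most $\eps'$ in the others.

Let $d$ be a common multiple of the orders of $\alpha_0$ and
$\gamma|_{C(X_0)}$. Choose distinct primes $p_1,q_1,\ldots,p_r,q_r$ which are
larger than $d$, $2\pi/\eps'$, and~$16$. Set $X_i=X_{p_i,q_i}$, and let
$\gamma_i\in\Aut(\cZ)$ be as in Notation~\ref{N-clock}. Define
$\zeta_i\colon X_i\to\Cb^2=\Rb^4$ by
\[
\zeta_i(t,x,x')=\big(\min(1,2-2t)\,e^{2\pi\sqrt{-1}\,x/p_i},\
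 \min(1,2t)\,e^{2\pi\sqrt{-1}\,x'/q_i}\big).
\]
At every point, one of its four real coordinates $\zeta_{i,l}$ has absolute
value at least $1/\sqrt2$. Set $X=X_0\times X_1\times\cdots\times X_r$, and let
$T$ be the homeomorphism of $X$ induced by
$\gamma\otimes\gamma_1\otimes\cdots\otimes\gamma_r$. Define
$\lambda\colon X\to[0,1]^s$ to have the coordinates
\[
\lambda_{i,l}(x)=g_i(x_0)\min\big(1,\max(0,\zeta_{i,l}(x_i)+\tfrac12)\big),
\]
listed in order of increasing~$i$. Finally, set
\[
E=A^{\otimes2^s}\otimes\cZ^{\otimes(r+1)}\qquad\text{and}\qquad
\sigma=\alpha_0^{\otimes2^s}\otimes\gamma\otimes\gamma_1\otimes\cdots
 \otimes\gamma_r,
\]
and define $\iota\colon A\to C(X,A^{\otimes2^s})\subseteq E$ by
$\iota(a)(x)=\Theta_{\lambda(x)}(a)$. Then
\[
\sigma^n(\iota(a))(x)=\Theta_{\lambda(T^nx)}(\alpha_0^n(a)).
\]
Since
$\|\lambda_{i,l}\circ T-\lambda_{i,l}\|\leq\|\gamma(g_i)-g_i\|+\eps'$, the
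choice of $\eps'$ gives
\begin{equation}\label{E-inU}
\|\sigma(\iota(a))-\iota(\alpha_0(a))\|<\eta_0\qquad(a\in\Omega).
\end{equation}

For each $i$ use the Chinese remainder theorem to find an integer $n_i$ which
is congruent to $(p_i-1)/2$ modulo $p_i$, congruent to $(q_i-1)/2$ modulo
$q_i$, and divisible by $d$ and by all of the other chosen primes. Then
$\alpha_0^{n_i}=\id$, and $T^{n_i}$ moves only the coordinate in $X_i$, where it
carries each $\zeta_{i,l}$ to within $\pi/16<1/\sqrt2-1/2$ of $-\zeta_{i,l}$.
If $g_i(x_0)=0$, then $\lambda(T^{n_i}x)=\lambda(x)$. If $g_i(x_0)=1$, then
$\{\lambda_{i,l}(x),\lambda_{i,l}(T^{n_i}x)\}=\{0,1\}$ for some~$l$.
By~\eqref{E-far}, the positive contraction
\[
G_i=G\big(\iota(\ba),\sigma^{n_i}(\iota(\ba))\big)\in C(X,A^{\otimes2^s})
\]
therefore agrees with $g_i$ at every point where $g_i$ is $0$ or~$1$. Replacing
each $g_i$ by $G_i$ thus changes each of the averages $b'$ by at most $1/M$. So
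each $b\in F$ is within $4/M<\eta$ of a linear combination of the $G_i$ whose
coefficients have $\ell^1$-norm at most~$4$.

Let $\psi\colon E\to A$ be a term of a sequence adapted to $\iota$, let
$\alpha=\psi\sigma\psi^{-1}$, and let $\varphi$ be the restriction of $\psi$ to
the first copy of~$\cZ$. If $\psi$ is far enough out in the sequence, then
$\alpha\in U$ by \eqref{E-transfer} and~\eqref{E-inU}, and $\psi(G_i)$ is as
close as we like to $G(\ba,\alpha^{n_i}(\ba))$. This completes the proof.
\end{proof}

\begin{lemma}\label{L-robust}
There is $\delta>0$ such that a generic $\alpha\in\Aut(A)$ has the following
property. For every $\eps\in(0,1)$ there is a based unitary $y$ over $A$ such
that
\begin{enumerate}
\item $\|\alpha(y)-y\|<\eps$ and $\ind(\alpha,y)=[1_A]$;
\item $\|\theta(y)-y\|<1/4$ for every $\theta\in\Aut(A)$ which commutes with
$\alpha$ and satisfies $\|\theta(\ba)-\ba\|<\delta$.
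\end{enumerate}
\end{lemma}

\begin{proof}
Set $\eta=1/400$. Choose $\delta$ so that, on tuples of norm at most $\|\ba\|$,
moving both arguments of $G$ by less than $3\delta$ changes its value by less
than~$\eta$. Given $\eps$ and a nonempty open set $U$, it suffices to find a
nonempty open subset of $U$ on which a suitable $y$ exists.

Take $p>8\pi/\eps$ so large that $2\pi/p$ is less than the constant which
Lemma~\ref{L-code} provides for $U$ and~$\eta$. Let $\gamma$ and
$y=\sum_lb_lY_l$ be as in Lemma~\ref{L-y}. Let $w=e^{it}\in C(X_{p,q})$, where
$t\in[0,1]$ is the interval coordinate. Then $\gamma(w)=w$, and each $Y_l$ is a
limit of Laurent polynomials in $w$ with coefficients in~$M_q$. If $\pi$ and
$\pi'$ are unital homomorphisms from $C^*(w)$ to $A$, the contraction
$s=N^{-1}\sum_{j=1}^N\pi'(w^j)\pi(w^j)^*$ satisfies
$\|\pi'(w^n)s-s\pi(w^n)\|\leq2|n|/N$. We can therefore fix $N$, independently
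of $\pi$ and $\pi'$, such that
\begin{equation}\label{E-average}
\|\pi'(Y_l)s-s\pi(Y_l)\|<\eta\qquad(l=1,2,3,4).
\end{equation}

Apply Lemma~\ref{L-code} to $F=\{b_1,\ldots,b_4,w,w^2,\ldots,w^N\}$ to get
$\alpha\in U$ and~$\varphi$. Use $\varphi$ to regard $\cZ$ as a subalgebra
of~$A$. Then $y$ satisfies~(1). Let $J$ be the finite set consisting of $0$ and
the exponents $n$ which occur in the sums provided by that lemma. Every
$\alpha'$ close enough to $\alpha$ also satisfies (1), as well as
$\|(\alpha')^n(\ba)-\alpha^n(\ba)\|<\delta$ for $n\in J$. We check (2) for such
an~$\alpha'$.

Suppose that $\theta$ commutes with $\alpha'$ and moves $\ba$ by less
than~$\delta$. Then it moves every $(\alpha')^n(\ba)$ by less than $\delta$,
and hence moves $\alpha^n(\ba)$ by less than $3\delta$ for $n\in J$. It
therefore moves each element of $F$ by at most $2\eta+4\eta=6\eta$. Taking
$\pi$ to be the inclusion and $\pi'=\theta$, we get $\|s-1\|\leq6\eta$, so that
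$\|\theta(Y_l)-Y_l\|\leq13\eta$ by~\eqref{E-average}. Thus
$\|\theta(y)-y\|\leq4(6\eta+13\eta)<1/4$.
\end{proof}

\begin{lemma}\label{L-obstruction}
The following holds for a generic $\alpha\in\Aut(A)$. If $\alpha$ has a $k$th
root then $[1_A]\in kK_0(A)$, and if $\alpha$ embeds in a flow then $[1_A]=0$.
\end{lemma}

\begin{proof}
Let $\alpha$ have the weak closure property and the property in
Lemma~\ref{L-robust}. Let $K$ be a compact subset of the centralizer
of~$\alpha$. By Theorem~\ref{T-wc} and compactness there is $N\in\Nb$ such that
for every $\theta\in K$ we have $\|\alpha^{-n}(\theta(\ba))-\ba\|<\delta$ for
some $n$ with $|n|\leq N$. Take $y$ as in Lemma~\ref{L-robust} for
$\eps=1/(4N)$. For $\theta$ and $n$ as above,
\[
\|\theta(y)-y\|\leq\|\alpha^{-n}(\theta(y))-y\|+\|\alpha^n(y)-y\|<\tfrac12 .
\]

If $\alpha=\beta^k$, take $K=\{\beta,\beta^2,\ldots,\beta^k\}$. Then
\eqref{E-add} yields $[1_A]=\ind(\alpha,y)=k\ind(\beta,y)$. If
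$\alpha=\sigma_1$ for a flow $\sigma$, take $K=\{\sigma_t\colon t\in[0,1]\}$.
Then $\ind(\sigma_t,y)$ is constant in $t$, and so
$[1_A]=\ind(\sigma_0,y)=0$.
\end{proof}

\section{Existence of roots and flows}\label{S-roots}

We now show that Lemma~\ref{L-obstruction} accounts for all obstructions.
Following King~\cite{Kin00}, we use an observation of Dougherty.

\begin{lemma}\label{L-category}
Let $Y$ be a nonempty Polish space and let $f\colon Y\to\Aut(A)$ be a continuous
map with conjugation invariant range. If the image of every nonempty open set
is somewhere dense, then $f(Y)$ is comeager.
\end{lemma}

\begin{proof}
The inverse image of a closed nowhere dense set is closed and nowhere dense, so
$f(Y)$ is not meager. It is analytic and invariant, and there is a dense
conjugacy class. Apply the topological zero-one law.
\end{proof}

\begin{lemma}\label{L-root}
Suppose that $M_k$ embeds unitally in~$A$. Let $\beta\in\Aut(A)$ be a limit of
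powers of $\beta^k$, let $K\subseteq A$ be compact, and let $\eps>0$. Then
$\beta^k$ has a neighbourhood $U$ such that, for every unitary $u\in A$ with
$\Ad(u)\in U$, there is a unitary $w\in A\otimes A$ with $w^k=u\otimes1$ and
$\|w(c\otimes1)w^*-\beta(c)\otimes1\|<\eps$ for all $c\in K$.
\end{lemma}

\begin{proof}
Set $\alpha=\beta^k$. If $\alpha^{m_j}\to\beta$, then also
$\alpha^{m_j+1-km_j}\to\beta\alpha\beta^{-k}=\beta$. So there are $m\in\Zb$ and
a neighbourhood $U$ of $\alpha$ such that the $m$th and $(m+1-km)$th powers of
every element of $U$ agree with $\beta$ to within $\eps$ on~$K$. Let
$w\in A\otimes M_k$ be the weighted cyclic shift with $k-1$ weights equal to
$u^m$ and one weight equal to $u^{m+1-km}$. The weights commute and have
product $u$, so $w^k=u\otimes1$. The matrix $w(c\otimes1)w^*$ is diagonal, and
its entries are the conjugates of $c$ by the weights.
\end{proof}

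Let $\cF$ be the closure of the set of periodic flows in the Polish space of
all flows on $A$, with the topology of point-norm convergence uniformly on
$[0,1]$.

\begin{lemma}\label{L-flow}
Let $A=\cO_2$. For every nonempty open set $W\subseteq\cF$, the set
$\{\sigma_1\colon\sigma\in W\}$ is somewhere dense.
\end{lemma}

\begin{proof}
Let $B$ be the tensor product of $\cO_2$ and an irrational rotation algebra, so
that $B\cong\cO_2$ by~\cite{KirPhi00}. There are a flow $\gamma$ on $B$ with
$\gamma_1=\id$ and a unitary $v\in B$ with $\gamma_t(v)=e^{2\pi it}v$. Choose a
path $(v_r)_{r\in[0,1]}$ of unitaries from $1$ to~$v$. The formula
\[
f_t(e^{2\pi ir})=e^{2\pi irt}v_r\gamma_t(v_r^*)\qquad(r\in[0,1])
\]
gives the value $1$ at both $r=0$ and $r=1$, and so it defines a continuous
family of unitaries $f_t\in C(\Tb)\otimes B$. They satisfy
$f_{s+t}=f_s(\id\otimes\gamma_s)(f_t)$ and $f_1(\zeta)=\zeta$. Every unitary
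$w\in A\otimes A$ thus determines a flow
$\tau^w_t=\Ad(f_t(w))\circ(\id\otimes\gamma_t)$ on $E=A\otimes A\otimes B$
with $\tau^w_1=\Ad(w\otimes1)$.

The set $W$ contains a periodic flow $\sigma$, and by slightly rescaling time we
may assume that it has an irrational period. Then every $\sigma_t$ is a limit
of powers of~$\sigma_1$. Choose a finite set $\Omega$ of contractions and
$\eps>0$ such that $W$ contains every flow in $\cF$ which agrees with $\sigma$
to within $\eps$ on $\Omega$ at all times in $[0,1]$. Let $K$ be the compact
$\sigma$-orbit of~$\Omega$. By approximating the compact set
$\{f_t\colon t\in[0,1]\}$ with Laurent polynomials, we find
$\eta\in(0,\eps/4)$ such that, for contractions $c\in A$ and $t\in[0,1]$,
\begin{equation}\label{E-small}
\|[w,c\otimes1]\|\leq2\eta\quad\Longrightarrow\quad
\|\tau^w_t(c\otimes1)-c\otimes1\|<\eps/2 .
\end{equation}
Choose $k$ such that $\|\sigma_t(c)-c\|<\eta$ for $c\in K$ and $t\in[0,1/k]$.
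Let $U$ be the neighbourhood of $\sigma_1$ which Lemma~\ref{L-root} provides for
$\sigma_{1/k}$, $K$, and $\eta/k$.

Let $u\in A$ be a unitary of finite order with $\Ad(u)\in U$, and let $w$ be as
in Lemma~\ref{L-root}. The hypothesis of~\eqref{E-small} holds for $c\in K$.
Let $a\in\Omega$ and $t\in[0,1]$, and write $kt=j+s$ with
$j\in\{0,\ldots,k-1\}$ and $s\in[0,1]$. Then
\[
\tau^w_{kt}(a\otimes1)\approx_\eta\tau^w_s(\sigma_{j/k}(a)\otimes1)
\approx_{\eps/2}\sigma_{j/k}(a)\otimes1\approx_\eta\sigma_t(a)\otimes1 .
\]
The flow $t\mapsto\tau^w_{kt}$ has time-one map $\Ad(u\otimes1)$, and so it is
periodic. Transporting it to $A$ along an adapted sequence, we get flows which
eventually lie in $W$ and whose time-one maps converge to $\Ad(u)$. The
unitaries of finite order are dense in the unitary group of $\cO_2$
by~\cite{Lin93}. Hence the closure of $\{\sigma'_1\colon\sigma'\in W\}$ contains
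the interior of~$U$.
\end{proof}

\begin{theorem}\label{T-roots}
Let $A$ be a strongly self-absorbing C*-algebra.
\begin{enumerate}
\item For $k\in\Nb$, the set of automorphisms of $A$ which have a $k$th root is
comeager if $[1_A]\in kK_0(A)$, and is meager otherwise.
\item The set of automorphisms of $A$ which embed in a flow is comeager if
$A\cong\cO_2$, and is meager otherwise.
\end{enumerate}
\end{theorem}

\begin{proof}
The meagerness statement in (1) is part of Lemma~\ref{L-obstruction}. Suppose
that $[1_A]=kx$. Then $x$ is the class of a nonzero projection, and the direct
sum of $k$ copies of this projection is equivalent to~$1_A$. This follows
from~\cite{Cun81} when $A$ is purely infinite, and from comparison and
cancellation of projections \cite[Theorem~1]{Jia97} when $A$ has a trace. So
$M_k$ embeds unitally in~$A$. By Lemma~\ref{L-dense}, any nonempty open set
$W\subseteq\Aut(A)$ contains a set $U_{\beta,\Omega,\eps}$ where $\beta$ has
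finite order coprime to~$k$. Apply Lemma~\ref{L-root} with $K=\Omega$, and let
$u$ and $w$ be as there. If $\psi_n\colon A\otimes A\to A$ is an adapted
sequence, then $\Ad(\psi_n(w))$ eventually lies in $W$, and its $k$th power
converges to $\Ad(u)$. So the $k$th powers of the elements of $W$ are dense in
a neighbourhood of $\beta^k$, and Lemma~\ref{L-category} applies.

For $\cO_2$, statement (2) follows from Lemmas~\ref{L-category}
and~\ref{L-flow}. By Lemma~\ref{L-obstruction} it remains to see that $[1_A]=0$
forces $A\cong\cO_2$. In this case $A$ is purely infinite and contains $\cO_2$
unitally~\cite{Cun81}. As $A\cong A^{\otimes\Nb}$, it contains approximately
central unital copies of $\cO_2$, whence $A\cong A\otimes\cO_2\cong\cO_2$ by
\cite{TomWin07} and~\cite{KirPhi00}.
\end{proof}

By Lemma~\ref{L-return}, the centralizer of a generic automorphism is a
nondiscrete Polish group, and so it is uncountable. For $\cZ$ and $\cO_\infty$,
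Theorem~\ref{T-roots} says that the topological generator $\alpha$ of this
abelian group is nevertheless not divisible by any integer greater than one.

\section{Turbulence of free automorphisms}\label{S-turb}

For $\alpha\in\Aut(A)$, an open neighbourhood $U$ of $\alpha$, and an open
neighbourhood $V$ of the identity, the \emph{local orbit} $\cO(\alpha,U,V)$
consists of the points that can be reached from $\alpha$ by successive
conjugations by elements of $V$ without leaving~$U$. The conjugacy class of
$\alpha$ is \emph{turbulent} if all of these local orbits are somewhere dense.
In~\cite{KerLupPhi14} this was proved for the tensor shift by exchanging tensor
factors along a malleable path. With the help of~\cite{Sza19}, the exchange can
be made for every free automorphism.

We use the second assertion of Theorem~B of~\cite{Sza19}, which says that a
free automorphism $\alpha$ is strongly cocycle conjugate to a strongly
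self-absorbing automorphism~$\beta$. This last condition means that there are
an equivariant isomorphism
$\chi\colon(A,\beta)\to(A\otimes A,\beta\otimes\beta)$ and asymptotically
invariant unitaries $v_n$ with $v_n\chi(a)v_n^*\to a\otimes1$ for all $a\in A$.
Combining this with~\eqref{E-scc} and a diagonal argument, we obtain an adapted
sequence $\psi_n\colon A\otimes A\to A$ such that
\begin{equation}\label{E-absorb}
\psi_n^{-1}\alpha\psi_n\to\alpha\otimes\alpha .
\end{equation}

\begin{theorem}\label{T-turb}
Let $A$ be a strongly self-absorbing C*-algebra. The conjugacy class of every
free automorphism of $A$ is dense, meager, and turbulent.
\end{theorem}

\begin{proof}
Density is Lemma~\ref{L-dense}. By Lemmas~\ref{L-flip} and~\ref{L-power}, for
every infinite $I\subseteq\Nb$ a dense set of automorphisms have a power with
exponent in $I$ lying in a given neighbourhood of the identity. By Rosendal's
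criterion \cite[Proposition~18]{Ros09}, this implies that all conjugacy classes
are meager.

Let $\alpha$ be free, let $U=U_{\alpha,\Omega,3\eps}$, let $V$ be an open
neighbourhood of the identity, and let $O$ be the closure of
$\cO(\alpha,U,V)$. If we conjugate a point of $O\cap U$ by an element of $V$ and
the result lies in $U$, then by continuity it lies in~$O$. The same therefore
holds for conjugation along a continuous path which starts at the identity and
keeps the point in~$U$. Set
\[
N=\{\sigma\in\Aut(A\otimes A)\colon
 \|\sigma(a\otimes1)-\alpha(a)\otimes1\|<\eps\text{ for all }a\in\Omega\}.
\]
Take $(\psi_n)$ as in~\eqref{E-absorb}. Since it is adapted, we can fix $m$ such
that $\psi_mN\psi_m^{-1}\subseteq U$ and such that $V$ contains
$\psi_m(\id\otimes g)\psi_n^{-1}$ and $\psi_n\psi_m^{-1}$ for all $n\geq m$ and
$g\in\Aut(A)$.

Conjugating $\alpha$ by $\psi_m(\id\otimes g)\psi_n^{-1}$ and letting
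$n\to\infty$, we find that $\psi_m(\alpha\otimes g\alpha g^{-1})\psi_m^{-1}\in O$.
As the class of $\alpha$ is dense,
$\psi_m(\alpha\otimes\gamma)\psi_m^{-1}\in O$ for every $\gamma\in\Aut(A)$.

By~\eqref{E-scc}, applied to the shift, $\Ad(w)\circ\alpha$ is malleable for
unitaries $w$ arbitrarily close to~$1$. Hence there is a continuous path
$(\rho_t)$ from the identity to the flip with
$\rho_t(\alpha\otimes\alpha)\rho_t^{-1}\in N$ for all~$t$. By compactness,
$\alpha$ has a neighbourhood $U'\subseteq U$ such that
$\rho_t(\alpha\otimes\gamma)\rho_t^{-1}\in N$ for all $\gamma\in U'$ and
all~$t$. For such $\gamma$ we conclude that
$\psi_m(\gamma\otimes\alpha)\psi_m^{-1}\in O\cap U$. Conjugating by
$\psi_n\psi_m^{-1}$ gives $\psi_n(\gamma\otimes\alpha)\psi_n^{-1}$, which
converges to~$\gamma$. Thus $U'\subseteq O$.
\end{proof}

It follows that the conjugation action is turbulent on every invariant dense
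$G_\delta$ set of free automorphisms. This applies to the automorphisms of
$\cZ$ with the weak Rokhlin property, and to the automorphisms with the Rokhlin
property of the other algebras considered in~\cite{KerLupPhi14}. So Problem~3.7
of that paper and the question following it both have affirmative answers.

\begin{thebibliography}{99}

\bibitem{BenDouNieTsa17}
I. Ben Yaacov, M. Doucha, A. Nies, and T. Tsankov.
Metric Scott analysis. {\it Adv. Math.} {\bf 318} (2017), 46--87.

\bibitem{CarMel26}
R. Carroy and J. Melleray. Searching for the power rangers.
arXiv:2610.31548.

\bibitem{ChaSch69}
R. V. Chacon and T. Schwartzbauer. Commuting point transformations.
{\it Z. Wahrsch. Verw. Gebiete} {\bf 11} (1969), 277--287.

\bibitem{Cun81}
J. Cuntz. $K$-theory for certain C*-algebras.
{\it Ann. of Math. (2)} {\bf 113} (1981), 181--197.

\bibitem{DadWin09}
M. Dadarlat and W. Winter. On the $KK$-theory of strongly self-absorbing
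C*-algebras. {\it Math. Scand.} {\bf 104} (2009), 95--107.

\bibitem{ExeLor91}
R. Exel and T. A. Loring. Invariants of almost commuting unitaries.
{\it J. Funct. Anal.} {\bf 95} (1991), 364--376.

\bibitem{ForRudWei11}
M. Foreman, D. J. Rudolph, and B. Weiss. The conjugacy problem in ergodic
theory. {\it Ann. of Math. (2)} {\bf 173} (2011), 1529--1586.

\bibitem{ForWei04}
M. Foreman and B. Weiss. An anti-classification theorem for ergodic measure
preserving transformations. {\it J. Eur. Math. Soc.} {\bf 6} (2004), 277--292.

\bibitem{GarLup16}
E. Gardella and M. Lupini. Conjugacy and cocycle conjugacy of automorphisms of
$\cO_2$ are not Borel. {\it M\"unster J. Math.} {\bf 9} (2016), 93--118.

\bibitem{HarSka84}
P. de la Harpe and G. Skandalis. D\'eterminant associ\'e \`a une trace sur une
alg\`ebre de Banach. {\it Ann. Inst. Fourier} {\bf 34} (1984), 241--260.

\bibitem{HerOcn84}
R. H. Herman and A. Ocneanu. Stability for integer actions on UHF
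C*-algebras. {\it J. Funct. Anal.} {\bf 59} (1984), 132--144.

\bibitem{HirWinZac15}
I. Hirshberg, W. Winter, and J. Zacharias. Rokhlin dimension and C*-dynamics.
{\it Comm. Math. Phys.} {\bf 335} (2015), 637--670.

\bibitem{Hjo00}
G. Hjorth. {\it Classification and Orbit Equivalence Relations.}
Amer. Math. Soc., Providence, RI, 2000.

\bibitem{HjoKecLou98}
G. Hjorth, A. S. Kechris, and A. Louveau. Borel equivalence relations induced
by actions of the symmetric group.
{\it Ann. Pure Appl. Logic} {\bf 92} (1998), 63--112.

\bibitem{Jia97}
X. Jiang. Nonstable $K$-theory for $\cZ$-stable C*-algebras.
arXiv:math/9707228.

\bibitem{JiaSu99}
X. Jiang and H. Su. On a simple unital projectionless C*-algebra.
{\it Amer. J. Math.} {\bf 121} (1999), 359--413.

\bibitem{Kec95}
A. S. Kechris. {\it Classical Descriptive Set Theory.}
Springer, New York, 1995.

\bibitem{KerLupPhi14}
D. Kerr, M. Lupini, and N. C. Phillips. Borel complexity and automorphisms of
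C*-algebras. arXiv:1404.3568, version of April 2014, whose numbering we follow.
Published, with W.~Winter, in {\it J. Funct. Anal.} {\bf 268} (2015),
3767--3789.

\bibitem{Kin86}
J. L. King. The commutant is the weak closure of the powers, for rank-1
transformations. {\it Ergodic Theory Dynam. Systems} {\bf 6} (1986), 363--384.

\bibitem{Kin00}
J. L. King. The generic transformation has roots of all orders.
{\it Colloq. Math.} {\bf 84/85} (2000), 521--547.

\bibitem{Kin01}
J. L. King. Flat stacks, joining-closure and genericity. Preprint, 2001.

\bibitem{KirPhi00}
E. Kirchberg and N. C. Phillips. Embedding of exact C*-algebras in the Cuntz
algebra $\cO_2$. {\it J. Reine Angew. Math.} {\bf 525} (2000), 17--53.

\bibitem{Lin93}
H. Lin. Exponential rank of C*-algebras with real rank zero and the
Brown-Pedersen conjectures. {\it J. Funct. Anal.} {\bf 114} (1993), 1--11.

\bibitem{MelTsa13}
J. Melleray and T. Tsankov. Generic representations of abelian groups and
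extreme amenability. {\it Israel J. Math.} {\bf 198} (2013), 129--167.

\bibitem{Ros09}
C. Rosendal. The generic isometry and measure preserving homeomorphism are
conjugate to their powers. {\it Fund. Math.} {\bf 205} (2009), 1--27.

\bibitem{RueSam03}
T. de la Rue and J. de Sam Lazaro. Une transformation g\'en\'erique peut
\^etre ins\'er\'ee dans un flot.
{\it Ann. Inst. H. Poincar\'e Probab. Statist.} {\bf 39} (2003), 121--134.

\bibitem{Sat10}
Y. Sato. The Rohlin property for automorphisms of the Jiang-Su algebra.
{\it J. Funct. Anal.} {\bf 259} (2010), 453--476.

\bibitem{Sza19}
G. Szab\'o. Actions of certain torsion-free elementary amenable groups on
strongly self-absorbing C*-algebras.
{\it Comm. Math. Phys.} {\bf 371} (2019), 267--284.
(``Theorem~B'' refers to the first theorem of the introduction, on uniqueness
of strongly outer actions.)

\bibitem{ThiWin14}
H. Thiel and W. Winter. The generator problem for $\cZ$-stable C*-algebras.
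{\it Trans. Amer. Math. Soc.} {\bf 366} (2014), 2327--2343.

\bibitem{TomWin07}
A. S. Toms and W. Winter. Strongly self-absorbing C*-algebras.
{\it Trans. Amer. Math. Soc.} {\bf 359} (2007), 3999--4029.

\bibitem{Win11}
W. Winter. Strongly self-absorbing C*-algebras are $\cZ$-stable.
{\it J. Noncommut. Geom.} {\bf 5} (2011), 253--264.

\end{thebibliography}

\end{document}
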